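\documentclass[envcountsame,a4paper,10pt]{llncs}
\usepackage[margin=3.5cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\fotwo}{\mathsf{FO}^2}
\newcommand{\foc}{\mathsf{FOC}^2}
\newcommand{\fock}{\mathsf{FOC}^2\mathsf{K}}
\newcommand{\Sat}{\textsc{Sat}}
\newcommand{\FinSat}{\textsc{FinSat}}
\newcommand{\ACK}{\textsl{ACKERMANN}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\op}[1]{\mathrm{#1}}

\title{Decidability of two-variable logic with counting and keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We extend two-variable logic with counting by keys, also known as
path-functional dependencies. A key states that an element is determined by
the values of finitely many compositions of unary functions. Decidability was
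known for the guarded part of the logic and keys with at most two components.
We prove that satisfiability and finite satisfiability are decidable for the
full logic and arbitrary keys. We also prove that finite satisfiability is
\ACK-complete, already for keys with two components.
\end{abstract}

\section{Introduction}

Two-variable logic $\fotwo$ has an \textsl{NEXPTIME}-complete satisfiability
problem \cite{GKV97}. Adding counting quantifiers gives the logic $\foc$,
which is still decidable \cite{GOR97,PST97} and has the same complexity, on
arbitrary as well as on finite models \cite{PH05}. Many other formalisms are
decidable because they translate into $\foc$. Examples are description logics
with inverse roles, number restrictions and nominals, and the two-variable
fragments of logics with team semantics \cite{KKV16}.

One basic constraint of data modelling is missing from $\foc$. The logic can
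say that a person is determined by a passport number, but not that a
registration is determined by a student and a course together. Statements of
the latter kind are called \emph{keys}. The components of a key may be
\emph{paths} of attributes, such as ``the department of the lecturer of the
course''. Dependencies between paths go back to Weddell \cite{Wed92}. If the
determined object may be a path as well, then they lead to undecidability
already in description logics with inverses \cite{TW05}.

Keys have been added to several fragments of $\foc$ and to related logics.
Calvanese, De Giacomo and Lenzerini \cite{CDL01} treat identification
constraints in a description logic without nominals. Lutz, Areces, Horrocks
and Sattler \cite{LAHS05} allow nominals, with key values taken from a
separate concrete domain. The work closest to ours is that of Kourtis and
Pratt-Hartmann \cite{KPH17}. They show that the \emph{guarded} fragment of
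$\foc$, with a database and with keys of at most two paths, has
\textsl{EXPTIME}-complete satisfiability and finite satisfiability problems.
To our knowledge, decidability has remained open for $\foc$ itself. The
obstacle is that violations of keys are removed by duplicating elements, while
a sentence of $\foc$ can forbid some elements from being duplicated. Rudolph
and Glimm \cite{RG10} overcame a similar obstacle for conjunctive queries.
Their theorem does not cover finite models, and it does not apply to keys,
since the violation of a key involves an inequality.

In this article we prove that the satisfiability and finite satisfiability
problems of $\foc$ with arbitrary keys are decidable
(Theorem~\ref{thm:upper}). The main step is to find, in any model, a set of
computably bounded size outside which every element has many substitutes. The
rest of the model can then be rebuilt without short cycles. Our bound on the
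size of this set is not primitive recursive. For finite models this cannot be
avoided: we show that finite satisfiability is \ACK-complete, even if every
key has just two paths (Theorem~\ref{thm:lower}).

\section{Preliminaries}

Structures have nonempty domains, and vocabularies consist of unary and binary
relation symbols. The logic $\foc$ is first-order logic with equality, the
variables $x$ and $y$, and the quantifiers $\exists^{\geq m}$, $m\geq 1$. We
write the numbers $m$ in unary. Binary notation would not affect our theorems.
Constants can be simulated by unary predicates with one element.

\subsection{Keys}

Some binary symbols are designated as \emph{features}. A feature is always
interpreted as the graph of a partial function. A \emph{path} is a word
$w=f_1\cdots f_m$ of features. It denotes the partial function
$w(a)=f_m(\cdots f_1(a)\cdots)$, and the empty word $\varepsilon$ denotes the
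identity. An equation between values of paths always includes the claim that
both sides are defined.

\begin{definition}
A \emph{key} is a nonempty list $[w_1,\dots,w_k]$ of paths. It holds in a
structure if for all elements $a,b$,
\[
w_1(a)=w_1(b),\ \dots,\ w_k(a)=w_k(b)\quad\text{implies}\quad a=b.
\]
A sentence of $\fock$ is a pair $(\varphi,K)$, where $\varphi$ is a sentence
of $\foc$ and $K$ is a finite set of keys. Its models are the models of
$\varphi$ in which all keys in $K$ hold.
\end{definition}

We write $\Sat(\fock)$ and $\FinSat(\fock)$ for the satisfiability problem
and the finite satisfiability problem.

\subsection{Complexity and auxiliary facts}

Let $F_0(m)=m+1$ and $F_{j+1}(m)=F_j^{m+1}(m)$, where the exponent denotes
iteration, and let $F_\omega(m)=F_m(m)$. A function is \emph{Ackermannian} if
it is bounded by $F_\omega(p(m))$ for some primitive recursive $p$. A
primitive recursive function of an Ackermannian function is Ackermannian. The
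class \ACK\ consists of the problems decidable in Ackermannian time, and
hardness refers to primitive recursive reductions \cite{Sch16}.

The \emph{norm} of a vector of natural numbers is the sum of its entries.

\begin{proposition}[\cite{Pot91}]\label{prop:pottier}
Consider $r$ homogeneous linear equations in $q$ unknowns with coefficients in
$\{-1,0,1\}$. Every solution in $\mathbb{N}^q$ is a sum of solutions in
$\mathbb{N}^q$ of norm at most $(q+1)^r$.
\end{proposition}

\begin{proposition}[\cite{Cou89}]\label{prop:courcelle}
Given a first-order sentence and a number $t$, one can decide in primitive
recursive time whether the sentence has a finite or countable model of
tree-width at most $t$.
\end{proposition}

When speaking of cycles and connectedness, we ignore the directions of edges.
A loop and a pair of parallel edges count as cycles. A \emph{cover} of a
directed multigraph $J$ is a graph with a surjective homomorphism onto $J$
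that is bijective on the outgoing edges and on the incoming edges of each
vertex. The next fact is well known. Models without short cycles are used for
purposes similar to ours in \cite{PH09,KPH17}.

\begin{proposition}\label{prop:cover}
A finite directed multigraph $J$ has a cover with no cycle of length at most
$\ell$, of size elementary in $\ell$ and the size of $J$.
\end{proposition}
\begin{proof}
Let $W$ be the set of reduced words of length at most $\ell$ in the free group
on the edges of $J$. Right multiplication by an edge is a partial injection on
$W$. Extend it to a permutation, and let $\Gamma$ be the group generated by
these permutations. Every nonempty word in $W$ moves the empty word, so it is
nontrivial in $\Gamma$. Take the vertices $(a,\gamma)$, where $a$ is a vertex
of $J$ and $\gamma\in\Gamma$. For every edge $e$ from $a$ to $b$, join
$(a,\gamma)$ to $(b,\gamma e)$. A cycle in this cover spells a nonempty
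reduced word that is trivial in $\Gamma$.
\qed
\end{proof}

\section{From sentences to networks}\label{sec:networks}

In this section we replace sentences of $\foc$ by local conditions on sparse
graphs. The normal form is a variant of the one in \cite{GOR97}. The
distinction between pairs that are joined by a function and silent pairs comes
from \cite{PH05}.

\begin{definition}
A \emph{schema} $\cS$ consists of the following finite data.
\begin{enumerate}
\item A set of \emph{sorts}, some of which are \emph{singleton sorts}.
\item A set of \emph{labels}, each either \emph{tight} or \emph{loose}.
\item Sets of labels $\op{out}(\sigma)$ and $\op{in}(\sigma)$ for every sort
$\sigma$.
\item For every sort $\sigma$ and feature $f$, at most one \emph{move}. A move
is the symbol \emph{stay}, a label $\lambda\in\op{out}(\sigma)$, or
$\lambda^{-1}$ for a tight label $\lambda\in\op{in}(\sigma)$.
\end{enumerate}
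A \emph{network} over $\cS$ is a nonempty directed graph without cycles of
length $1$ or $2$, with a sort for every vertex and a label for every edge,
subject to the following conditions. The outgoing edges of a vertex of sort
$\sigma$ carry precisely the labels in $\op{out}(\sigma)$, each once. Its
incoming edges carry labels from $\op{in}(\sigma)$, and each tight label in
$\op{in}(\sigma)$ occurs on exactly one of them. Every singleton sort has
exactly one vertex.
\end{definition}

The moves interpret the features as partial functions on a network. To compute
$f(a)$, we stay at $a$, follow the outgoing edge labelled $\lambda$, or go back
along the incoming edge labelled $\lambda$. If there is no move, then $f(a)$ is
undefined. Thus it makes sense to say that a network satisfies a key. When
$w(a)$ is defined, the vertices and edges passed in computing it form the
\emph{walk} of $w$ from $a$. Edges with loose labels are only ever crossed
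forwards.

\begin{lemma}\label{lem:schema}
Given a sentence $(\varphi,K)$ of $\fock$, one can compute in elementary time
a finite set of schemas such that $(\varphi,K)$ has a (finite) model iff one
of the schemas has a (finite) network satisfying $K$.
\end{lemma}
\begin{proof}
Express all quantifiers by means of $\exists^{\geq m}$. Replace an innermost
subformula $\exists^{\geq m}y\,\chi(x,y)$ by a fresh atom $Q(x)$, and
similarly if $x$ is the quantified variable. Introduce partial functions
$f_1,\dots,f_m$ with domains $D_{f_1},\dots,D_{f_m}$. Require that their
graphs are pairwise disjoint and contained in $\chi$, and that for all $x,y$,
\[
Q(x)\leftrightarrow\bigwedge_i D_{f_i}(x),\qquad
\neg Q(x)\wedge\chi(x,y)\rightarrow\bigvee_i f_i(x,y).
\]
These conditions force $Q$ to have the intended meaning, and every structure
has an expansion satisfying them. By repeating this step we may assume that
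$\varphi$ is $\forall x\forall y\,\theta$, with $\theta$ quantifier-free,
together with the condition that each symbol $f$ in a set $F$ is the graph of
a function with domain $D_f$. We include the features in $F$.

A \emph{$1$-type} is a complete atomic description of an element $x$, and a
\emph{$2$-type} is such a description of two distinct elements $x,y$. We only
consider types compatible with $\forall x\forall y\,\theta$. A $2$-type is
\emph{silent} if it contains no positive atom $f(x,y)$ or $f(y,x)$ with
$f\in F$. Call a schema \emph{sound} if there are $1$-types $\pi_\sigma$ for
its sorts and $2$-types $t_\lambda$ for its labels such that the following
hold.
\begin{enumerate}[(S1)]
\item The type $t_\lambda$ gives $x$ the type $\pi_\sigma$ if
$\lambda\in\op{out}(\sigma)$, and it gives $y$ the type $\pi_\sigma$ if
$\lambda\in\op{in}(\sigma)$. If $\lambda$ is loose, then
$f(y,x)\notin t_\lambda$ for all $f\in F$.
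\item For a sort $\sigma$ and $f\in F$, list \emph{stay} if
$f(x,x)\in\pi_\sigma$, all $\lambda\in\op{out}(\sigma)$ with
$f(x,y)\in t_\lambda$, and $\lambda^{-1}$ for all tight
$\lambda\in\op{in}(\sigma)$ with $f(y,x)\in t_\lambda$. The list has one entry
if $D_f(x)\in\pi_\sigma$ and is empty otherwise. If $f$ is a feature, then the
list gives its move at $\sigma$.
\item Any two sorts $\sigma,\tau$ satisfy one of the following conditions,
possibly after being interchanged.
\begin{enumerate}[(a)]
\item Some silent type extends $\pi_\sigma(x)$ and $\pi_\tau(y)$.
\item The sort $\sigma$ is a singleton sort and $\tau=\sigma$.
\item The sort $\sigma$ is a singleton sort, and either some
$\lambda\in\op{out}(\tau)$ lies in $\op{in}(\rho)$ only for $\rho=\sigma$, or
some tight $\lambda\in\op{in}(\tau)$ lies in $\op{out}(\rho)$ only for
$\rho=\sigma$.
\end{enumerate}
\end{enumerate}

Consider a network over a sound schema. Give its vertices and edges the types
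$\pi_\sigma$ and $t_\lambda$. The sorts of two distinct nonadjacent vertices
satisfy neither (b) nor (c), so the pair can be given a silent type. By (S1)
and (S2), we obtain a model of $\varphi$ with the same features as the
network.

Conversely, consider a model of $\varphi$. Partition its domain according to
$1$-types, and split each part with fewer than $L=2|F|+2$ elements into
singletons. Call the resulting sets \emph{blocks}. Join each pair of distinct
elements that is not silent by one edge, directed from $a$ to $b$ in such a
way that $f(a)=b$ for some $f\in F$. The label consists of the blocks of $a$
and $b$ and the type of $(a,b)$. It is tight if $\{a\}$ is a block or $g(b)=a$
for some $g\in F$. Since the symbols in $F$ are functions, the outgoing edges
of an element have distinct labels, and so do its incoming tight edges.

The sort of an element consists of its block and these two sets of labels. We
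also put into $\op{in}(\sigma)$ every loose label whose target block is the
block of $\sigma$. The singleton sorts are those with a singleton block. The
graph is a network over this schema, and (S1) and (S2) hold with the evident
types and moves.

For (S3), take $L$ elements from each of two nonsingleton blocks, which may
coincide. They form at least $L(L-1)$ ordered pairs of distinct elements, of
which at most $2|F|L$ are not silent. Hence (a) holds. If $\{a\}$ is a block
and $b\neq a$, then the sorts of $a$ and $b$ satisfy (a) when the elements are
nonadjacent, and (c) otherwise.

There are exponentially many blocks and labels. It therefore suffices to list
all sound schemas up to a suitable elementary size.
\qed
\end{proof}

\section{Satisfiability and finite satisfiability are decidable}

Throughout this section, $\cN$ is a finite or infinite network over a schema
$\cS$, and $\cN$ satisfies a finite set $K$ of keys. Let $n$ be the size of
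$(\cS,K)$. Let $k,d\geq 1$ bound the number of paths in a key and the length of
a path, respectively, and put $\ell=2kd$. Let $U$ consist of $\varepsilon$ and
all contiguous subwords of the paths in $K$. All bounding functions below are
independent of $\cN$.

We shall rebuild $\cN$ so that its tree-width is bounded or, in the finite
case, so that its size is bounded. A vertex may have arbitrarily many incoming
loose edges. We keep such edges when they lead into a small set $B$, and we
redirect most of the others to substitutes of their targets.

\subsection{Finding substitutes}

The \emph{kind} of a vertex $a$ consists of its sort and the set
$\{(v,v')\in U^2\mid v(a)=v'(a)\}$. For a finite set $B$ of vertices, define
\[
B^+=\{v(b)\mid b\in B,\ v\in U\},\qquad
\op{tr}_B(a)=\{(v,v(a))\mid v\in U,\ v(a)\in B^+\}.
\]
We call $\op{tr}_B(a)$ the \emph{trace} of $a$. A vertex $a'$ is a
\emph{substitute} for $a$ if it has the kind of $a$ and
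$\op{tr}_B(a')\subseteq\op{tr}_B(a)$.

The difficulty in choosing $B$ is that enlarging it changes the traces and also
raises the number of substitutes that we need. The following argument is
related to the sunflower lemma of Erd\H{o}s and Rado \cite{ER60}.

\begin{lemma}\label{lem:kernel}
Fix a monotone elementary function $g$. There is a nonempty set $B$ of
vertices, of size Ackermannian in $n$, such that $B$ contains all vertices of
singleton sorts and every vertex outside $B$ has more than $g(n+|B|)$
substitutes.
\end{lemma}
\begin{proof}
A \emph{pattern} is a pair $(\kappa,C)$, where $\kappa$ is a kind and $C$ is a
partial function from $U$ to the vertices. A vertex $a$ \emph{matches} the
pattern if it has kind $\kappa$ and $v(a)=C(v)$ for all $v\in\op{dom}(C)$. We
maintain a finite set $\cC$ of patterns such that every vertex matches one of
them. Initially $\cC$ consists of all patterns $(\kappa,\emptyset)$.

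At each stage, $B$ consists of one fixed vertex, the vertices of singleton
sorts, and the vertices occurring in $\cC$. If $a$ matches
$(\kappa,C)\in\cC$, then $C\subseteq\op{tr}_B(a)$. Call the match \emph{exact}
if equality holds. Suppose that some $(\kappa,C)\in\cC$ with
$\varepsilon\notin\op{dom}(C)$ has at most $g(n+|B|)$ exact matches. Replace
it by the patterns
\begin{align*}
&(\kappa,C\cup\{(\varepsilon,a)\})&&\text{for the exact matches $a$, and}\\
&(\kappa,C\cup\{(v,p)\})&&\text{for $v\in U\setminus\op{dom}(C)$ and $p\in B^+$.}
\end{align*}
Every vertex that matched the old pattern matches a new one.

Suppose that no replacement is possible, and let $a\notin B$ match
$(\kappa,C)\in\cC$. Then $\varepsilon\notin\op{dom}(C)$. So the pattern has
more than $g(n+|B|)$ exact matches, and each of them is a substitute for $a$.

It remains to bound the process. Call $n+|\cC|$ the \emph{weight}. The initial
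weight is elementary in $n$. One step raises a weight $m$ to at most $h(m)$,
for a fixed monotone elementary function $h$ with $h(m)>m$. Let $c_i$ count
the patterns in $\cC$ with $|\op{dom}(C)|=i$. A step decreases one coordinate
of $(c_0,\dots,c_{|U|})$ and can increase only the next one.

Put $L_0=h$ and $L_{j+1}(m)=L_j^{m+1}(m)$. Consider a sequence of steps that
starts at weight at most $m$ and changes only the last $j$ coordinates, except
possibly in a final step. We claim that it is finite and that all its weights
are at most $L_j(m)$. This is clear for $j=0$. In the case of $j+1$
coordinates, the first of these decreases at most $m$ times before the final
step. These decreases cut the sequence into at most $m+1$ pieces to which the
claim for $j$ applies. Finally, $h\leq F_c$ on positive arguments for some
constant $c$, whence $L_j\leq F_{c+j}$. Taking $j=|U|+1$ shows that the
process stops with an Ackermannian weight.
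\qed
\end{proof}

\subsection{Counting neighbourhoods}

For the moment, let $B$ be any finite set of vertices, and write $P=B^+$. We
first single out the edges that cannot be redirected freely.

An edge with target $b$ is \emph{bound} if its label is tight, or its source
is in $P$, or the following holds. There are a key $[w_1,\dots,w_r]\in K$ and
a vertex $a$ such that all $w_i(a)$ are defined, each of the $r$ walks from
$a$ ends in $P$ or visits $b$, and the edge lies on one of these walks. An
edge that is not bound is an \emph{anchor} if its target is in $B$, and it is
\emph{free} otherwise.

Fix $b$ and a key. Since the key holds, a vertex $a$ as above is determined by
giving, for each $i$, either the value $w_i(a)\in P$ or a number of steps after
which the walk is at $b$. So there are at most $(|P|+d+1)^k$ such vertices.
Hence the number of bound edges at any vertex is elementary in $n+|B|$.

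Number the incoming bound edges of each vertex. A bound edge with label
$\lambda$ and number $i$ occupies the \emph{port} $(\lambda,i,\op{out})$ of its
source and the port $(\lambda,i,\op{in})$ of its target. Each port of a vertex
is occupied by at most one edge, so a sequence of ports describes at most one
route from that vertex. We define the following data.
\begin{enumerate}
\item The \emph{colour} of a vertex records its kind, its trace and its
occupied ports. For each outgoing edge that is not bound, it also records the
label, and the kind and trace of the target.
\item The \emph{$j$-view} of a vertex records which port sequences of length
at most $j$ can be followed from it, the colours of their endpoints, and which
of the sequences have the same endpoint. The \emph{view} is the
$(2\ell+1)$-view.
\item The \emph{class} of a bound edge consists of its label, its number and
the $2\ell$-views of its source and target.
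\end{enumerate}
The numbers of views and classes are elementary in $n+|B|$. From now on we
consider only those that occur in $\cN$. The $(j+1)$-view of a vertex
determines the $j$-view of the neighbour at each port. In particular, a view
determines a set of outgoing classes and a set of incoming classes, with one
edge for each.

A vector that assigns a natural number to each view is \emph{balanced} for a
class if the views with that outgoing class have the same total as the views
with that incoming class. Call a vertex $a$ \emph{special} if $a\in P$, or if
$w_1(a),\dots,w_r(a)\in P$ for some key $[w_1,\dots,w_r]\in K$. A special
vertex is determined by its trace, so no other vertex has its view. There are
at most $|P|+|K|\,|P|^k$ special vertices.

\begin{lemma}\label{lem:rare}
There is a monotone elementary function $g$, independent of $B$, for which the
views can be divided into \emph{rare} and \emph{common} ones as follows.
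\begin{enumerate}
\item The set $R$ of vertices with rare views contains all special vertices,
and $|R|\leq g(n+|B|)$.
\item A class is outgoing for some common view iff it is incoming for some
common view.
\item If $\cN$ is finite, then there are vectors $\mathbf{r}$ and $\mathbf{c}$
of norm at most $g(n+|B|)$ that are balanced for all classes. The vector
$\mathbf{r}$ assigns to each rare view its number of occurrences in $\cN$, and
$\mathbf{c}$ is positive exactly on the common views.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a view or a class \emph{finite} if it occurs finitely often in $\cN$. A
finite class occurs only at vertices with finite views. So the vector that
counts the vertices of each finite view is balanced for all finite classes. By
Proposition~\ref{prop:pottier}, it is a sum of vectors of elementary norm that
are balanced for all finite classes. Let $\mathbf{r}$ be the sum of those
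summands that are positive on the view of some special vertex. There are no
more such summands than special vertices, so $\mathbf{r}$ has elementary norm.

Declare a view common if it is infinite or if one of the other summands is
positive on it. All vertices with rare views are counted by $\mathbf{r}$, which
gives the first claim. For a finite class, the second claim follows from
balance. An infinite class is outgoing for some infinite view and incoming for
some infinite view. For the third claim, choose for each common view one of the
other summands that is positive on it, and let $\mathbf{c}$ be their sum.
\qed
\end{proof}

We now fix $B$ by applying Lemma~\ref{lem:kernel} to this function $g$. Since
$|R|\leq g(n+|B|)$,
\begin{equation}\label{eq:substitute}
\text{every vertex outside $B$ has a substitute with a common view.}
\end{equation}

\subsection{Rebuilding the network}

In the next definition, a vertex to which a view is assigned inherits a sort,
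a kind, a trace, a colour and all $j$-views with $j\leq 2\ell+1$ from that
view.

\begin{definition}
A \emph{rearrangement} of $\cN$ is a labelled directed graph $\cN'$, with a
view assigned to each vertex, that satisfies the following conditions. Its only
edges are those described in (R2) and (R3).
\begin{enumerate}[(R1)]
\item The vertices with rare views are exactly the members of $R$, and they
have the same views as in $\cN$.
\item Every port prescribed by the view of a vertex is occupied by exactly one
bound edge, and the two ends of each bound edge prescribe the same class for
it. All bound edges of $\cN$ between members of $R$ are present. We call these
edges \emph{old}.
\item Every vertex has the anchors that its view prescribes, with the
prescribed targets in $B$. For each prescribed free edge, it has a free edge
with that label to a vertex whose kind is the prescribed kind and whose trace
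is contained in the prescribed trace.
\item Every cycle of length at most $\ell$ that contains no anchor consists of
old edges.
\end{enumerate}
\end{definition}

The target $b$ of an anchor is indeed prescribed by the view, since the
recorded trace contains $(\varepsilon,b)$.

\begin{lemma}\label{lem:exists}
The network $\cN$ has an at most countable rearrangement of tree-width at most
$|R|+1$. If $\cN$ is finite, then it has a rearrangement of size elementary in
$n+|B|$.
\end{lemma}
\begin{proof}
For the first claim, start from $R$ and the old edges. Repeatedly supply each
missing bound or free edge by joining its vertex to a new vertex with a common
view. A suitable view exists by the second part of Lemma~\ref{lem:rare} for
bound edges, and by \eqref{eq:substitute} for free edges. Take the union of all
stages and add the anchors. Every cycle without anchors consists of old edges.
Since $B\subseteq R$, deleting $R$ leaves a forest.

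Now let $\cN$ be finite. Take vertices with views as counted by $\mathbf{c}$.
By balance, their ports can be paired within each class. By
\eqref{eq:substitute}, their free edges can be given targets among the same
vertices. Let $J$ be a cover of the resulting multigraph as in
Proposition~\ref{prop:cover}, with views inherited from the multigraph.

Next take vertices as counted by $\mathbf{r}$, using the members of $R$ for the
rare views. Insert the old edges, and pair the remaining ports arbitrarily
within each class. Call this multigraph $G$. The class of each edge of $G$ that
is not old occurs in $J$. This is clear if one of its ends has a common view.
Otherwise it occupies a port of a member of $R$ which, in $\cN$, leads to a
vertex with a common view.

For each such edge $(a,b)$, take a new copy of $J$ and an edge $(a',b')$ of the
same class in that copy. Replace the two edges by $(a,b')$ and $(a',b)$. Direct
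each free edge required by a vertex of $G$ into a further new copy of $J$.
Finally, add all anchors. Consider a cycle without anchors that has an edge
which is not old. Either it lies in one copy of $J$, or it contains a path from
$b'$ to $a'$ in a copy from which $(a',b')$ was removed. In both cases its
length exceeds $\ell$.
\qed
\end{proof}

\begin{lemma}\label{lem:correct}
Every rearrangement $\cN'$ of $\cN$ is a network over $\cS$ and satisfies $K$.
\end{lemma}
\begin{proof}
The conditions on labels follow from (R2) and (R3). The vertices of singleton
sorts are special, so they occur exactly once. By (R4), a cycle of length $1$
or $2$ would contain an anchor, say from $a$ to $b\in B$. All edges leaving $b$
are bound, so $a\neq b$. No free edge enters $b$, because the prescribed trace
would have to contain $(\varepsilon,b)$. If there were a second anchor or a
bound edge between $a$ and $b$, then a vertex of $\cN$ with the view of $a$
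would also be joined to $b$ twice. Hence $\cN'$ is a network.

We establish three facts before turning to the keys.

\smallskip\noindent
\emph{(A) If $v\in U$ and $v(a)=p\in P$ in $\cN'$, then $(v,p)$ belongs to the
trace assigned to $a$.}

For $v=\varepsilon$ this follows from (R1). Let $v=fv'$, and let $a^\circ$ be a
vertex of $\cN$ with the view of $a$. By induction, $(v',p)$ is in the trace
assigned to $f(a)$. By (R2) and (R3), this trace is contained in the trace of
$f(a^\circ)$. Thus $v(a^\circ)=p$, which proves (A).

\smallskip
Let $H$ be a connected subgraph of $\cN'$ with at most $\ell$ edges and no
anchors. Call the components that remain after deleting its free edges the
\emph{parts} of $H$. By (R4), every free edge is a bridge of $H$, so the parts
and the free edges form a tree. Free edges are only crossed forwards. Hence a
walk in $H$ never returns to a part that it has left. If two walks in $H$ start
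in the same part and have the same endpoint, then either both stay in that part
or both leave it by the same edge.

\smallskip\noindent
\emph{(B) Every part has a \emph{lift}, that is, a map into $\cN$ that
preserves colours and sends edges to edges occupying the same ports.}

Choose a spanning tree of the part with a root $a$, and send $a$ to a vertex
$h(a)$ of $\cN$ with the same view. Extend $h$ along the tree by following
ports. By (R2) and induction on $t$, a vertex $c$ at depth $t\leq\ell$ has the
same $(2\ell-t)$-view as $h(c)$. In particular, the required ports exist and
colours are preserved. An edge outside the tree closes a cycle, which consists
of old edges by (R4). Let $c$ be the vertex of this cycle nearest to the root.
Then $c\in R$, and its $\ell$-view records that the port sequence around the
cycle returns to $c$. The same sequence therefore leads from $h(c)$ back to
$h(c)$. So the extra edge is preserved as well, which proves (B).

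A lift preserves sorts and hence moves. It thus sends a walk inside the part to
the walk of the same path in $\cN$.

\smallskip\noindent
\emph{(C) Let $a,b$ lie in a part with a lift $h$, and let $v,v'\in U$. If
$v(a)=v'(b)$ in $\cN'$ and both walks lie in $H$, then $v(h(a))=v'(h(b))$ in
$\cN$.}

We use induction on $|v|+|v'|$, for all parts at once. The claim is clear if
both walks stay in the part. Otherwise they leave it by the same free edge,
from $c$ to $e$, say. The remaining suffixes $v_1,v_1'$ are shorter than
$v,v'$ and satisfy $v_1(e)=v_1'(e)$. The induction hypothesis for a lift of the
part of $e$ shows that $(v_1,v_1')$ belongs to the kind assigned to $e$. Let
$e^\circ$ be the target of the edge of $\cN$ that leaves $h(c)$ with the same
label. Since $c$ and $h(c)$ have the same colour, $e^\circ$ has the kind of
$e$. Hence $v(h(a))=v_1(e^\circ)=v_1'(e^\circ)=v'(h(b))$, which proves (C).

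\smallskip
Now let $[w_1,\dots,w_r]\in K$, and suppose that $w_i(a)=w_i(b)$ in $\cN'$ for
all $i$. We show that $a=b$. Put $I=\{i\mid w_i(a)\notin P\}$. If $I$ is empty,
then (A) shows that $a$ and $b$ both have the view of one special vertex of
$\cN$. Hence $a=b$ by (R1).

Suppose that $I$ is nonempty, and let $H$ be the union of the walks of $w_i$
from $a$ and from $b$, for $i\in I$. It is connected and has at most $\ell$
edges. In $\cN$, the walk of a path in $U$ from a vertex of $B$ stays in $P$
and uses only old edges, so it is the same in $\cN'$. The walks forming $H$ end
outside $P$. They therefore avoid $B$, and $H$ has no anchors.

We claim that $a$ and $b$ lie in the same part. Otherwise a free edge separates
them in $H$, and by symmetry we may assume that $a$ is on the side of its
source. The walks from $b$ end on the side of its target. So all walks of $w_i$
from $a$, $i\in I$, cross this edge. Consequently they all leave the part of
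$a$ by one free edge, with source $c$, say. Let $h$ be a lift of this part, and
let $(h(c),e^\circ)$ be the edge of $\cN$ with the same label. For $i\in I$,
the value $w_i(h(a))$ is defined by (C), and its walk crosses
$(h(c),e^\circ)$. For $i\notin I$, we have $w_i(h(a))\in P$ by (A). Thus
$(h(c),e^\circ)$ is bound. This is impossible, as $c$ and $h(c)$ have the same
colour.

Let $h$ be a lift of the part containing $a$ and $b$. Then
$w_i(h(a))=w_i(h(b))$ for all $i$, by (C) for $i\in I$ and by (A) otherwise.
The key holds in $\cN$, so $h(a)=h(b)$. Fix $i\in I$. As long as the walks of
$w_i$ from $a$ and $b$ remain in the part, they have the same image under $h$.
They thus use the same sequence of ports, and they end or leave the part at the
same step. At that step they are at the same vertex, namely their common
endpoint or the source of their common exit edge. By (R2), a sequence of ports
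can be retraced in only one way. Hence $a=b$.
\qed
\end{proof}

\begin{theorem}\label{thm:upper}
The problems $\Sat(\fock)$ and $\FinSat(\fock)$ are decidable. Both belong to
\ACK.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:schema}, it suffices to decide whether a schema has a
(finite) network satisfying $K$. Lemmas~\ref{lem:kernel}--\ref{lem:correct}
give a computable Ackermannian bound $M$ with two properties. If there is a
finite such network, then there is one with at most $M$ vertices, which can be
found by exhaustive search. If there is any such network, then there is an at
most countable one of tree-width at most $M$. The networks over $\cS$ that
satisfy $K$ are the models of a first-order sentence, so in this case
Proposition~\ref{prop:courcelle} applies.
\qed
\end{proof}

Knowledge bases of the description logic $\mathcal{ALCHOIQ}$ translate into
$\foc$ in the standard way. Kontinen, Kuusisto and Virtema \cite{KKV16}
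effectively translate each sentence of two-variable dependence, independence,
inclusion or exclusion logic into an equivalent sentence
$\exists X_1\dots\exists X_m\,\varphi$, where $\varphi\in\foc$ and the $X_i$
are at most binary. The quantifiers $\exists X_i$ do not affect satisfiability
in conjunction with keys over the original vocabulary.

\begin{corollary}
Satisfiability and finite satisfiability under a given finite set of keys are
decidable for $\mathcal{ALCHOIQ}$ knowledge bases and for sentences of
two-variable dependence, independence, inclusion and exclusion logic.
\end{corollary}

\section{The finite satisfiability problem is \ACK-complete}

A key only says that certain values differ. In a finite model, counting turns
this into a way of saying that two values are equal: two members of an
$m$-element set coincide if they both avoid the same $m-1$ members. We use this
observation to enforce equations between paths that lead into a tree. Equations
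at early nodes of the tree provide the counting needed at later nodes.

Fix a deterministic two-counter machine $M$, started with empty counters, and a
number $n\geq 1$. We describe a sentence $(\varphi,K)$. Its models have
pairwise disjoint sets of nodes, configurations and tokens, and several further
disjoint sets of blockers. Apart from equations and keys, all conditions below
are directly expressible in $\foc$, and $\varphi$ is their conjunction.

\paragraph{Nodes and equations.}
The nodes are partitioned into \emph{levels} $N_0,\dots,N_{2n}$, and $N_0$
consists of a single \emph{root}. A feature $\op{par}$ maps $N_{j+1}$ into
$N_j$ for each $j<2n$. We speak of parents, children and ancestors accordingly.
A feature $s$ is a partial injection on the nodes whose range omits the root.

An \emph{equation of level $j$} is a triple $(Z,v,w)$, where $Z$ is an
$\foc$-definable set and $v,w$ are paths. We write it as $v(z)\approx w(z)$ for
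$z\in Z$. For each equation that we introduce, $\varphi$ says that $v$ and $w$
map $Z$ into $N_j$. Equality of the two values will be enforced indirectly. If
no level is specified, then $\varphi$ says that $v(z)$ and $w(z)$ are nodes of
the same level, and we split the equation according to that level. Using a
feature that denotes the identity, we may assume that $v$ and $w$ are nonempty.

For $z\in N_i$ with $s(z)\in N_j$, we require $j\leq i+1$ and introduce the
equation
\begin{equation}\label{eq:preorder}
\op{par}(s(z))\approx\op{par}^{\,i-j+1}(z).
\end{equation}

\paragraph{Configurations.}
Each configuration has a state of $M$ and two features $c_1,c_2$ whose values
are nodes. A counter is regarded as zero if its value is the root. An injective
feature $\op{next}$ maps the nonhalting configurations to configurations and
changes the state as $M$ prescribes. Some configuration outside its range has
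the initial state and both counters zero. For a nonhalting configuration $z$
and $i=1,2$, we introduce the equation
\[
c_i(\op{next}(z))\approx s(c_i(z)),\qquad
s(c_i(\op{next}(z)))\approx c_i(z)\qquad\text{or}\qquad
c_i(\op{next}(z))\approx c_i(z),
\]
according as the step from $z$ increments, decrements or preserves counter $i$.

\paragraph{Tokens and multipliers.}
Each token has two features $\op{pos},\op{dest}$ whose values are nodes, and
one of finitely many tags. A token is \emph{initial} if $\op{pos}$ is the root,
and \emph{final} if $\op{pos}$ and $\op{dest}$ agree. The latter condition is
expressed by $\exists y\,(\op{pos}(x,y)\wedge\op{dest}(x,y))$. A feature
$\op{step}$ maps the nonfinal tokens to the noninitial tokens and preserves
tags, and every noninitial token has exactly two preimages. For nonfinal tokens
$z$ we introduce the equations
\[
\op{dest}(\op{step}(z))\approx\op{dest}(z),\qquad
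\op{pos}(\op{step}(z))\approx s(\op{pos}(z)).
\]

A \emph{multiplier of level $j$} is a tuple $(X,v,Y,w)$, where $X,Y$ are
definable sets and the paths $v,w$ map $X$ and $Y$, respectively, into $N_j$.
Each multiplier has its own tag and its own features $\alpha,\beta$. We require
$\alpha$ to be a bijection from $X$ onto the final tokens with that tag, and
$\beta$ to be a bijection from $Y$ onto the initial tokens with that tag. The
multiplier comes with two equations of level $j$:
\[
\op{dest}(\alpha(z))\approx v(z)\ \text{ for }z\in X,\qquad
\op{dest}(\beta(z))\approx w(z)\ \text{ for }z\in Y.
\]
For every $j<2n$, we introduce the multiplier
$(N_j,\varepsilon,N_{j+1},\op{par})$.

\paragraph{Blockers and keys.}
For every equation $(Z,v,w)$ of level $j\geq1$, we introduce a new set $Z'$ of
\emph{blockers} and new features $\op{own}\colon Z\cup Z'\to Z$ and
$\op{val}\colon Z'\to N_j$, where $\op{own}$ is the identity on $Z$. We add the
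equations
\begin{align}
\op{par}(v(z))&\approx\op{par}(w(z))&&\text{for }z\in Z,\label{eq:parents}\\
\op{par}(\op{val}(z))&\approx\op{par}(v(\op{own}(z)))&&\text{for }z\in Z',
\label{eq:blockers}
\end{align}
and the multiplier
$(Z,\ v\cdot\op{par},\ Z\cup Z',\ \op{own}\cdot v\cdot\op{par})$. This creates
four equations of level $j-1$, which are treated in the same way. The process
ends at level $0$, after exponentially many equations.

Let $\hat v$ be the function that agrees with $v$ on $Z$ and with $\op{val}$ on
$Z'$. It is given by a path. Indeed, if $v=f_1\cdots f_m$, then the walks of $v$
from $Z$ avoid the new set $Z'$. Take new features $g_1,\dots,g_m$, where $g_i$
agrees with $f_i$ outside $Z'$. On $Z'$, let $g_i$ be the identity for $i<m$,
and let $g_m$ agree with $\op{val}$. Then we can take $\hat v=g_1\cdots g_m$.
Define $\hat w$ likewise. We put the keys $[\op{own},\hat v]$ and
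$[\op{own},\hat w]$ into $K$.

This completes the construction, which takes exponential time.

\begin{lemma}\label{lem:sound}
If $(\varphi,K)$ has a finite model, then $M$ halts.
\end{lemma}
\begin{proof}
Let $u_0$ be the root, and let $u_{t+1}=s(u_t)$ as long as this is defined.
These nodes are distinct. Call a node $u$ \emph{safe} if for every equation
$(Z,v,w)$ and every $z\in Z$, we have $v(z)=u$ iff $w(z)=u$. The root is safe,
being the only node of its level.

Suppose that $u_0,\dots,u_t$ are safe. We first show that every multiplier
$(X,v,Y,w)$ satisfies
\begin{equation}\label{eq:multiply}
|\{z\in Y\mid w(z)=u_t\}|=2^t\,|\{z\in X\mid v(z)=u_t\}|.
\end{equation}
For $r\leq t$, let $T_r$ be the set of tokens that have the tag of the
multiplier, destination $u_t$ and position $u_r$. Let $r<t$. The members of
$T_r$ are nonfinal, and those of $T_{r+1}$ are noninitial. By safety and the
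injectivity of $s$, the preimage of $T_{r+1}$ under $\op{step}$ is exactly
$T_r$. Hence $|T_r|=2|T_{r+1}|$. Since $u_t$ is safe, $\beta$ and $\alpha$ map
the two sets in \eqref{eq:multiply} bijectively onto $T_0$ and $T_t$,
respectively. This proves \eqref{eq:multiply}. In particular, $u_t$ has exactly
$2^t$ children unless it lies in $N_{2n}$.

Under the same assumption, we show that the children of $u_t$ are safe. Let
$(Z,v,w)$ be an equation of their level. Let $Z_t$ be the set of $z\in Z$ for
which $v(z)$ is a child of $u_t$. By \eqref{eq:parents}, we get the same set if
we use $w$ in place of $v$. By \eqref{eq:multiply}, exactly $(2^t-1)|Z_t|$
blockers have their owner in $Z_t$. By \eqref{eq:blockers}, their values are
children of $u_t$. By the key $[\op{own},\hat v]$, the blockers owned by one
$z\in Z_t$ have distinct values, all different from $v(z)$. So each $z\in Z_t$
owns at most $2^t-1$ blockers. As $Z_t$ is finite, each owns exactly that many,
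and their values are all the children of $u_t$ except $v(z)$. The key
$[\op{own},\hat w]$ now gives $w(z)=v(z)$.

By induction on $t$, the node $u_t$ is safe and all its ancestors are among
$u_0,\dots,u_t$. Indeed, if this holds up to $t$, then \eqref{eq:preorder}
shows that the parent of $u_{t+1}$ is some $u_r$ with $r\leq t$. The previous
paragraph then applies to $u_r$.

Now follow $\op{next}$ from the initial configuration, reading $u_t$ as the
number $t$. Since all $u_t$ are safe and $s$ is injective, the counters stay
among these nodes and follow the run of $M$. No element is visited twice, as
$\op{next}$ is injective and we start outside its range. The model is finite,
so the run halts.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ halts and its counters stay below $F_\omega(n)$, then $(\varphi,K)$ has
a finite model.
\end{lemma}
\begin{proof}
Build a tree of height $2n$ in preorder, giving the node with number $t$
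exactly $2^t$ children unless it has level $2n$. Let $E_h(t)$ be the first
number after the subtree of a node with number $t$ and height $h$. Then
$E_0(t)=t+1$ and $E_{h+1}(t)=E_h^{2^t}(t+1)$. Thus the tree is finite, and
$E_h\geq F_h$ by induction. The leftmost node of level $n$ has number $n$, so
there are at least $F_n(n)$ nodes. Call them $u_0,\dots,u_T$ in preorder, and
put $s(u_t)=u_{t+1}$. Add the halting run of $M$ as the set of configurations.
The equations for nodes and configurations are true equalities.

We add blockers and tokens so that all other equations become true equalities
too. Whenever an element $z$ belongs to the set of an equation, the two sides
have an \emph{intended value} that is known as soon as $z$ is created. For the
equations of a multiplier, it is the value of the right-hand side. We proceed
in stages $t=T,T-1,\dots,0$.

At stage $t$, consider each equation $(Z,v,w)$ and each $z\in Z$ whose intended
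value is a child of $u_t$. Add $2^t-1$ blockers owned by $z$, whose values are
the other children of $u_t$. Now \eqref{eq:multiply} holds at $u_t$ for every
multiplier $(X,v,Y,w)$. Let $m$ be the number of $z\in X$ with $v(z)=u_t$. For
each $r\leq t$, add $2^{t-r}m$ tokens with the tag of the multiplier,
destination $u_t$ and position $u_r$. Let $\op{step}$ map each of these layers
two-to-one onto the next. Use the last layer for $\alpha$ and the first for
$\beta$.

For an element created at stage $t$, every intended value is one of
$u_0,\dots,u_t$. For blockers these values are $u_t$ and its ancestors, and for
tokens they are nodes $u_r$ with $r\leq t$ and their ancestors. The children of
$u_t$ have numbers greater than $t$. Hence no element created at stage $t$ or
afterwards requires further work at stage $t$. Each stage adds finitely many
elements. After stage $0$, all conditions of $\varphi$ hold. The keys hold
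because the blockers of $z$ have distinct values, all different from
$v(z)=w(z)$.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
The problem $\FinSat(\fock)$ is \ACK-complete, even if every key consists of
two paths. In particular, it is not primitive recursive.
\end{theorem}
\begin{proof}
The upper bound is part of Theorem~\ref{thm:upper}. Let $L$ be decided by a
Turing machine in Ackermannian time. From an input word, Minsky's simulation
\cite{Min67} yields a two-counter machine $M$ that runs forever if the word is
not in $L$. If the word is in $L$, then $M$ halts with counter values
elementary in the length of the word and the running time of the Turing
machine. These values are below $F_\omega(n)$ for a number $n$ that is
primitive recursive in the input. By Lemmas~\ref{lem:sound}
and~\ref{lem:complete}, the word is in $L$ iff the sentence constructed from
$M$ and $n$ has a finite model.
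\qed
\end{proof}

\section{Conclusion}

We have shown that two-variable logic with counting remains decidable, on
finite and on arbitrary models, when keys with any number of paths are added.
Finite satisfiability is then \ACK-complete. This holds already for keys with
two paths, for which the guarded fragment is \textsl{EXPTIME}-complete.

We have not determined the exact complexity of satisfiability on arbitrary
models. Our lower bound does not transfer to that problem, because the counting
of blockers in Lemma~\ref{lem:sound} requires a finite model. Our reduction
also uses paths of unbounded length, and it would be interesting to know the
complexity when every path is a single feature.

\begin{thebibliography}{99}

\bibitem{CDL01}
D.~Calvanese, G.~De Giacomo, and M.~Lenzerini.
Identification constraints and functional dependencies in description logics.
In \emph{Proc.\ IJCAI}, 2001.

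\bibitem{Cou89}
B.~Courcelle.
The monadic second-order logic of graphs, II: Infinite graphs of bounded width.
\emph{Mathematical Systems Theory}, 21, 1989.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35, 1960.

\bibitem{GKV97}
E.~Gr\"adel, P.~G. Kolaitis, and M.~Y. Vardi.
On the decision problem for two-variable first-order logic.
\emph{Bulletin of Symbolic Logic}, 3(1), 1997.

\bibitem{GOR97}
E.~Gr\"adel, M.~Otto, and E.~Rosen.
Two-variable logic with counting is decidable.
In \emph{Proc.\ LICS}, 1997.

\bibitem{KKV16}
J.~Kontinen, A.~Kuusisto, and J.~Virtema.
Decidability of predicate logics with team semantics.
In \emph{Proc.\ MFCS}, 2016.

\bibitem{KPH17}
G.~Kourtis and I.~Pratt-Hartmann.
Adding path-functional dependencies to the guarded two-variable fragment with
counting.
\emph{Logical Methods in Computer Science}, 13(4), 2017.

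\bibitem{LAHS05}
C.~Lutz, C.~Areces, I.~Horrocks, and U.~Sattler.
Keys, nominals, and concrete domains.
\emph{Journal of Artificial Intelligence Research}, 23, 2005.

\bibitem{Min67}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{PST97}
L.~Pacholski, W.~Szwast, and L.~Tendera.
Complexity of two-variable logic with counting.
In \emph{Proc.\ LICS}, 1997.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In \emph{Proc.\ RTA}, 1991.

\bibitem{PH05}
I.~Pratt-Hartmann.
Complexity of the two-variable fragment with counting quantifiers.
\emph{Journal of Logic, Language and Information}, 14(3), 2005.

\bibitem{PH09}
I.~Pratt-Hartmann.
Data-complexity of the two-variable fragment with counting quantifiers.
\emph{Information and Computation}, 207(8), 2009.

\bibitem{RG10}
S.~Rudolph and B.~Glimm.
Nominals, inverses, counting, and conjunctive queries or: Why infinity is your
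friend!
\emph{Journal of Artificial Intelligence Research}, 39, 2010.

\bibitem{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem{TW05}
D.~Toman and G.~Weddell.
On the interaction between inverse features and path-functional dependencies
in description logics.
In \emph{Proc.\ IJCAI}, 2005.

\bibitem{Wed92}
G.~Weddell.
Reasoning about functional dependencies generalized for semantic data models.
\emph{ACM Transactions on Database Systems}, 17(1), 1992.

\end{thebibliography}

\end{document}
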